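\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\allowdisplaybreaks
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Signs}{\{\pm1\}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\sf dist}}
\newcommand{\avgstretch}{{\sf avgStretch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Bijections with Constant Average Stretch \\ onto Every Half of the Hypercube}
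\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{average stretch} of a mapping $\phi \colon \Bits^m \to \Bits^n$, written $\avgstretch(\phi)$, is the expected Hamming distance between the images of the two endpoints of a random edge of $\Bits^m$. Boczkowski and Shinkar showed that every set of density $1/2$ in $\Bits^n$ is the image of $\Bits^{n-1}$ under a bijection with average stretch $O(\sqrt{n})$. We remove the dependence on the dimension.
\begin{itemize}
  \item Every $A \seq \Bits^n$ of density $1/2$ admits a bijection $\phi \colon \Bits^{n-1} \to A$ with $\avgstretch(\phi) = O(1)$.
  \item More generally, for all $1 \le k < n$, every $A \seq \Bits^n$ of density $2^{-k}$ admits a bijection $\phi \colon \Bits^{n-k} \to A$ with $\avgstretch(\phi) = O(k)$. This is optimal up to a factor of $O(\min\{k,\log(2n/k)\})$.
\end{itemize}
The first result settles a problem of Benjamini, Cohen, and Shinkar, and disproves a conjecture of Boczkowski and Shinkar about two antipodal Hamming balls.
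\end{abstract}
\clearpage
{\small \tableofcontents}
\clearpage

\section{Introduction}\label{sec:intro}

This paper asks how closely an arbitrary large subset of the hypercube $\HC_n = \Bits^n$ must resemble a subcube of the same size. The \emph{density} of $A \seq \HC_n$ is $|A|/2^n$, and $\dist$ denotes the Hamming distance. The \textbf{\emph{average stretch}} of a mapping $\phi \colon \HC_m \to \HC_n$ is
\[
  \avgstretch(\phi) = \E_{x \in \HC_m,\, i \in [m]}[\dist(\phi(x),\phi(x+e_i))],
\]
where $x$ and $i$ are uniform and independent.

Interest in this quantity comes from lower bounds for sampling. Mappings computed by $\mathit{AC}^0$ circuits have polylogarithmic average stretch~\cite{Bop97}. Lovett and Viola~\cite{LV12} therefore proposed to rule out an $\mathit{AC}^0$ bijection from $\HC_{n-1}$ onto the Hamming ball of density $1/2$ by showing that all such bijections have large average stretch. Benjamini, Cohen, and Shinkar~\cite{BCS} found a bi-Lipschitz bijection onto the ball, and asked whether some other set could take its place.

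\begin{problem}[\cite{BCS}]\label{problem:BCS}
Are there sets $A \seq \HC_n$ of density $1/2$ for which the least average stretch of a bijection $\HC_{n-1} \to A$ tends to infinity with $n$?
\end{problem}

Several candidates have been examined. A random set admits, with high probability, a bijection with constant average stretch (Rao and Shinkar~\cite{RS18}), and even a bi-Lipschitz one (Johnston and Scott~\cite{JS21}). Boczkowski and Shinkar~\cite{BS} obtained average stretch $O(1)$ for recursive majority and $O(\log n)$ for tribes. They also proved the bound $O(\sqrt n)$ for all sets of density $1/2$, which to our knowledge is the best general bound to date. They asked whether it can be lowered to $o(\sqrt n)$, and conjectured that a set consisting essentially of two antipodal balls of density $1/4$ requires unbounded average stretch. In a related direction, Karamanlis and Kravaris~\cite{KK26} showed that every set of constant density contains a copy of a cube of dimension $\Omega(n^{1/3})$ that is nearly isometric after rescaling.

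\subsection{A constant upper bound on the average stretch}

We show that the answer to Problem~\ref{problem:BCS} is negative.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n \ge 2$, every set $A \seq \HC_n$ of density $1/2$ admits a bijection $\phi \colon \HC_{n-1} \to A$ with $\avgstretch(\phi) \le C$.
\end{theorem}

Every bijection has average stretch at least $1$, so only the value of $C$ can be improved. The theorem disproves the conjecture on antipodal balls, and it lowers the bound for tribes to $O(1)$. Averaging is essential here, since some sets of density $1/2$ force a worst case stretch of $n/2$~\cite{BS}.

\subsection{Sets of smaller density}

Theorem~\ref{thm:main} is the case $k=1$ of the next result. All implicit constants in this paper are absolute.

\begin{theorem}\label{thm:density}
Let $1 \le k < n$ be integers. Every set $A \seq \HC_n$ of density $2^{-k}$ admits a bijection $\phi \colon \HC_{n-k} \to A$ with $\avgstretch(\phi) = O(k)$.
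\end{theorem}

\paragraph{Remark}
Error correcting codes show that Theorem~\ref{thm:density} is optimal up to a factor of $O(\ell)$, where $\ell = \log_2(2n/k)$. Indeed, a ball of radius $r = k/(4\ell)$ has at most $(en/r)^r \le 2^k$ points. A greedy choice thus gives $2^{n-k}$ points with pairwise distances greater than $r$, and a bijection onto them stretches every edge by more than $r$. In particular, the order of the bound is correct both for $k = O(1)$ and for $k = \Omega(n)$.

\medskip
We derive Theorem~\ref{thm:density} from a statement about approximate sampling. For distributions $\rho,\nu$ on $\HC_n$, the Wasserstein distance $W_1(\rho,\nu)$ is the minimum of $\E[\dist(y,y')]$ over all couplings of $y \sim \rho$ and $y' \sim \nu$. We write $g(U)$ for the distribution of a mapping $g$ on a uniform input.

\begin{theorem}\label{thm:sampler}
Let $n,k \ge 1$ be integers, and let $\nu$ be a distribution on $\HC_n$ with $\nu(y) \le 2^{k-n}$ for all $y$. Then there is a mapping $g \colon \HC_{n+k} \to \HC_n$ with
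\[
  \avgstretch(g) = O(k) \qquad\text{and}\qquad W_1(g(U),\nu) = O(k).
\]
\end{theorem}

To pass from $g$ to a bijection we use the Birkhoff--von Neumann theorem and the triangle inequality, as in~\cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
If $2k \ge n$ then any bijection will do. Otherwise let $m = n-2k$, and let $\nu$ be the distribution of the first $m$ coordinates of a uniform point of $A$. Then $\nu(y) \le 2^{2k}/2^{n-k} = 2^{k-m}$. Since $m+k = n-k$, Theorem~\ref{thm:sampler} gives a mapping $g \colon \HC_{n-k} \to \HC_m$. Let $\bar g(x) \in \HC_n$ be $g(x)$ followed by $2k$ zeros.

Draw $(y,y')$ from an optimal coupling of $g(U)$ and $\nu$. Then draw $x$ uniformly from $g^{-1}(y)$, and $a$ uniformly from the points of $A$ that begin with $y'$. This couples the uniform distributions on $\HC_{n-k}$ and on $A$, and
\[
  \E[\dist(\bar g(x),a)] \le W_1(g(U),\nu) + 2k = O(k).
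\]
The two sets have the same size, so by the Birkhoff--von Neumann theorem the coupling is a convex combination of couplings induced by bijections. One of these bijections $\phi$ has $\E[\dist(\bar g(x),\phi(x))] = O(k)$. Finally,
\[
  \avgstretch(\phi) \le \avgstretch(g) + 2\,\E[\dist(\bar g(x),\phi(x))] = O(k). \qedhere
\]
\end{proof}

\subsection{Roadmap}

The bound $O(\sqrt n)$ of~\cite{BS} is proved by controlling how far points move, and for the Hamming ball they must move $\Omega(\sqrt n)$ on average. We instead control the stretch directly, in two steps.

In Section~\ref{sec:solid} we allow real inputs, and let $Y$ be the optimal transportation map from the solid cube $[-1,1]^n$ to $\nu$, viewed as a distribution on $\Signs^n$. Minkowski's inequality shows that negating one input changes $O(k)$ output bits on average. Resampling the absolute value of an input, while keeping its sign, costs much less.

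In Section~\ref{sec:bits} we prove Theorem~\ref{thm:sampler} by manufacturing the real inputs from a string $x$ of $n$ bits. The signs are given by $Lx$, for a sparse invertible matrix $L$ over $\F_2$, and each absolute value is a random function of a small subset of the bits of $x$. Flipping a bit of $x$ then negates few inputs and resamples a moderate number, which we can afford. Distant strings have almost independent images, while the expansion of $L$ keeps the images of closer strings apart. A second moment computation shows that the images cover $\nu$ evenly at scale $O(k)$.

\section{Sampling from the solid cube}\label{sec:solid}

Fix $n$, $k$ and $\nu$ as in Theorem~\ref{thm:sampler}, and define $\eps$ by
\[
  k = \eps^{10} n.
\]
In this section and the next we assume that $\eps$ is smaller than a suitable absolute constant. Otherwise $n = O(k)$, and every mapping satisfies Theorem~\ref{thm:sampler}. We regard $\nu$ as a distribution on $\Signs^n$, still with the Hamming distance.

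Let $Q = [-1,1]^n$, and let $\xi$ be a uniformly random point of $Q$. Let $\xi^{\oplus j}$ be obtained from $\xi$ by negating $\xi_j$. Let $\xi^{(j)}$ be obtained by keeping the sign of $\xi_j$ and replacing $|\xi_j|$ with an independent uniform number in $(0,1)$. Given $Y \colon Q \to \Signs^n$, put
\[
  \alpha_j = \E[\dist(Y(\xi),Y(\xi^{\oplus j}))], \qquad
  \beta_j = \E[\dist(Y(\xi),Y(\xi^{(j)}))],
\]
and let $F(\xi) = \{ j : Y(\xi)_j \ne \sgn \xi_j\}$, where $\sgn 0 = 1$.

\begin{lemma}\label{lemma:Y}
There is a Borel mapping $Y \colon Q \to \Signs^n$ with the following properties.
\begin{enumerate}
  \item\label{item:law} $Y(\xi)$ has distribution $\nu$.
  \item\label{item:monotone} If $Y$ equals $y$ at some point, then it remains equal to $y$ as the $j$'th coordinate of that point moves to $y_j$. This holds for every $j \in [n]$.
  \item\label{item:alpha} $\sum_j \alpha_j \le 34kn$.
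  \item\label{item:F} $\Pr[|F(\xi)| > \eps^4 n] \le n^{-2}$.
  \item\label{item:beta} $\sum_j \beta_j \le 48\eps^2 kn$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lemma:Y}}

Let $\Omega$ be the support of $\nu$. Given weights $\psi \colon \Omega \to \R$, call $\ip{\xi}{y} - \psi(y)$ the \emph{score} of $y$ at $\xi$. The \emph{cell} $C_y$ is the set of points of $Q$ at which $y$ has maximal score. The cells are convex polytopes that cover $Q$ and overlap in null sets. We choose the weights so that
\begin{equation}\label{eq:cells}
  \vol(C_y) = 2^n \nu(y) \le 2^k \qquad \text{for all } y \in \Omega.
\end{equation}
The existence of such weights is a standard fact about optimal transportation~\cite{Bre91,AHA98}. To recall the argument, consider the convex function
\[
  J(\psi) = \E\Big[\max_{y \in \Omega}\, (\ip{\xi}{y} - \psi(y))\Big] + \sum_{y \in \Omega} \nu(y)\psi(y).
\]
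It is unchanged by adding a constant to $\psi$, and $J(\psi) \ge \sum_y \nu(y)\psi(y)$ when $\min \psi = 0$. Hence it attains its minimum. Ties have probability zero, so $\partial J/\partial \psi(y) = \nu(y) - \Pr[\xi \in C_y]$, and a minimizer satisfies \eqref{eq:cells}.

Let $Y(\xi)$ be the element of $\Omega$ with maximal score, with ties broken by a fixed ordering of $\Omega$. Item~\ref{item:law} is then \eqref{eq:cells}. When $\xi_j$ moves toward $y_j$, the score of $y$ minus the score of $z$ stays constant if $z_j = y_j$, and increases otherwise. This gives Item~\ref{item:monotone}.

For the same reason, $Y$ changes at most once along a line in direction $j$. More precisely, there is a threshold $h_j \in [-1,1]$, depending only on the coordinates other than $\xi_j$, such that $Y$ is constant with $j$'th coordinate $-1$ for $\xi_j < h_j$, and constant with $j$'th coordinate $+1$ for $\xi_j > h_j$. Let $s_j$ be the distance between these two values of $Y$, with $s_j = 0$ if $|h_j| = 1$. Define also the cost
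\[
  c(\xi,y) = \sum_{j \,:\, y_j \ne \sgn \xi_j} |\xi_j| = \frac{\|\xi\|_1 - \ip{\xi}{y}}{2},
\]
and write $c(\xi) = c(\xi,Y(\xi))$. The remaining items rest on two claims, proved in the next two subsections.

\begin{claim}\label{claim:jumps}
$\sum_j \E[s_j] \le 34kn$.
\end{claim}

\begin{claim}\label{claim:cost}
If $B \seq Q$ is a Borel set with $\Pr[\xi \in B] = \pi > 0$, then $\E[c(\xi) \mid \xi \in B] \le 2k\ln 2 + 4\ln(1/\pi)$.
\end{claim}

Since $\alpha_j \le \E[s_j]$, Claim~\ref{claim:jumps} gives Item~\ref{item:alpha}.

For Item~\ref{item:F}, apply Claim~\ref{claim:cost} to $B = \{c > \lambda\}$ to get $\Pr[c(\xi) > \lambda] \le 2^{k/2}e^{-\lambda/4}$. Let $N$ be the number of $j$ with $|\xi_j| \le \eps^5$, a binomial variable with mean $\eps^5 n$. We have $|F(\xi)| \le N + c(\xi)/\eps^5$, and so by the Chernoff bound
\begin{align*}
  \Pr[|F(\xi)| > \eps^4 n]
  &\le \Pr[N > \eps^4 n/2] + \Pr[c(\xi) > k/(2\eps)] \\
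  &\le (2e\eps)^{k/(2\eps^6)} + 2^{k/2}e^{-k/(8\eps)} \le e^{-k/(10\eps)}.
\end{align*}
This is at most $n^{-2}$ for small $\eps$, because $n = k\eps^{-10} \le (2\eps^{-10})^k$.

For Item~\ref{item:beta}, note that, up to a null set, $j \in F(\xi)$ exactly when $\xi_j$ lies between $0$ and $h_j$. Hence $\E[c(\xi)] = \frac14\sum_j \E[h_j^2]$, and Claim~\ref{claim:cost} with $B = Q$ gives
\[
  \sum_j \E[h_j^2] \le 8k\ln 2 \le 6k.
\]
Given the other coordinates, the probability that $Y(\xi) \ne Y(\xi^{(j)})$ is $|h_j|(1-|h_j|) \le |h_j|$. We split the expectation defining $\beta_j$ into three parts.
\begin{itemize}
  \item The event $|h_j| \le \eps^2$ contributes at most $\eps^2\E[s_j]$.
  \item Suppose that $|h_j| > \eps^2$, and that $F(\xi)$ and $F(\xi^{(j)})$ both have size at most $\eps^4 n$. The two inputs have the same signs, so their images are within distance $2\eps^4 n$. As $|h_j| \le h_j^2/\eps^2$, this event contributes at most $2\eps^2 n\,\E[h_j^2]$.
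  \item By Item~\ref{item:F}, the remaining event contributes at most $n \cdot 2n^{-2}$.
\end{itemize}
Summing over $j$ gives $\sum_j \beta_j \le 34\eps^2kn + 12\eps^2kn + 2 \le 48\eps^2kn$. \qed

\subsection{Bounding the jumps using Minkowski's inequality}

Write $\area$ for $(n-1)$-dimensional volume. We use the following classical consequence of the Brunn--Minkowski inequality.

\begin{theorem}[Minkowski's first inequality, see {\cite[Sections 5.1 and 7.2]{Sch14}}]\label{thm:minkowski}
Let $P \subset \R^n$ be a convex polytope and let $K \subset \R^n$ be a compact convex set, both with nonempty interior. Then
\[
  \sum_{\Gamma} \area(\Gamma) \max_{v \in K} \ip{v}{u_\Gamma} \ \ge\ n \vol(P)^{1-1/n}\vol(K)^{1/n},
\]
where $\Gamma$ runs over the facets of $P$, and $u_\Gamma$ is the outer unit normal of $\Gamma$.
\end{theorem}

We compare each cell with a unit cube from which a region near one corner has been removed. The removed region is chosen so that a facet between distant $y$ and $z$ makes a large negative contribution to the sum. The resulting estimate plays the role that dimension-free Hessian bounds play for optimal transportation between smooth densities (see, e.g.,~\cite{Kol13}).

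\begin{proof}[Proof of Claim~\ref{claim:jumps}]
For distinct $y,z \in \Omega$ let $d_{yz} = \dist(y,z)$ and $a_{yz} = \area(C_y \cap C_z)$. Put
\[
  \Sigma = \sum_{(y,z)} d_{yz}^{3/2} a_{yz},
\]
where the sum is over ordered pairs. The set $C_y \cap C_z$ lies in a hyperplane with unit normal $u_{yz} = (z-y)/(2\sqrt{d_{yz}})$. So for each of the $d_{yz}$ coordinates $j$ with $y_j \ne z_j$, its projection along $e_j$ has area $a_{yz}/\sqrt{d_{yz}}$. If $Y$ jumps between $y$ and $z$ on a line in direction $j$, then the line meets $C_y \cap C_z$, and $s_j = d_{yz}$ on it. Therefore
\begin{equation}\label{eq:jumps-area}
  \sum_j \E[s_j] \le 2^{1-n}\sum_{\{y,z\}} d_{yz}^2 \cdot \frac{a_{yz}}{\sqrt{d_{yz}}} = 2^{-n}\Sigma.
\end{equation}

Consider the convex set
\[
  K = \Big\{ t \in [0,1]^n : \sum_{j \in S} t_j \ge \frac{|S|^2}{24n} \text{ for all } S \seq [n] \Big\}.
\]
A sum of $r$ independent uniform numbers in $[0,1]$ is less than $b$ with probability at most $b^r/r!$. By the union bound and $r! \ge (r/e)^r$,
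\[
  1-\vol(K) \le \sum_{r=1}^n \frac{n^r}{r!}\cdot\frac{1}{r!}\Big(\frac{r^2}{24n}\Big)^r \le \sum_{r \ge 1}\Big(\frac{e^2}{24}\Big)^r \le \frac12.
\]
Let $K_y = \{(y_1t_1,\dots,y_nt_n) : t \in K\} \seq Q$. If $S$ is the set of coordinates in which $y$ and $z$ differ, then
\begin{equation}\label{eq:support}
  \max_{v \in K_y}\ip{v}{u_{yz}} = -\frac{1}{\sqrt{d_{yz}}}\min_{t \in K}\sum_{j \in S}t_j \le -\frac{d_{yz}^{3/2}}{24n}.
\end{equation}

The hyperplane on which $y$ and $z$ have equal scores separates two cells of positive volume, so it contains no facet of $Q$. The facets of $C_y$ are thus of two distinct kinds. The first kind are the sets $C_y \cap C_z$ with $a_{yz} > 0$. Their outer normals are the vectors $u_{yz}$, which are different for different $z$. The second kind lie in the boundary of $Q$. They have outer normals $\pm e_j$, for which $\max_{v \in K_y}\ip{v}{\pm e_j} \le 1$, and their total area over all cells is $\area(\partial Q) = n2^n$.

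Apply Theorem~\ref{thm:minkowski} to $C_y$ and $K_y$, and sum over $y$. Using \eqref{eq:support} on the left and \eqref{eq:cells} on the right, we get
\[
  n2^n - \frac{\Sigma}{24n}
  \ \ge\ n\sum_{y}\vol(C_y)\Big(\frac{\vol(K)}{\vol(C_y)}\Big)^{1/n}
  \ \ge\ n2^n \cdot 2^{-(k+1)/n}
  \ \ge\ n2^n - 2^n(k+1)\ln 2.
\]
Hence $2^{-n}\Sigma \le 24n(k+1)\ln 2 \le 34kn$, and the claim follows from \eqref{eq:jumps-area}.
\end{proof}

\subsection{Bounding the transportation cost}

We use the coordinate by coordinate coupling method of Marton~\cite{Mar86} and Talagrand~\cite{Tal96}. Below, $D(\cdot)$ denotes the Kullback--Leibler divergence, in natural logarithms, from the uniform distribution on the relevant space.

\begin{proof}[Proof of Claim~\ref{claim:cost}]
Let $P$ and $P'$ be the distributions of $\xi$ and of $Y(\xi)$ conditioned on $\xi \in B$. Their densities with respect to the uniform distributions are at most $1/\pi$ and $2^k/\pi$, so
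\[
  D(P) + D(P') \le k\ln 2 + 2\ln(1/\pi).
\]
Let $(\xi',y')$ be any coupling of $P$ and $P'$. At $\xi'$, the score of $y'$ is at most that of $Y(\xi')$. Also $\E[\psi(y')] = \E[\psi(Y(\xi'))]$, as both points have distribution $P'$. It follows that $\E\ip{\xi'}{y'} \le \E\ip{\xi'}{Y(\xi')}$, that is,
\[
  \E[c(\xi) \mid \xi \in B] \le \E[c(\xi',y')].
\]
It remains to find a coupling of cost at most $2D(P)+2D(P')$.

Suppose that the first $j-1$ coordinates of $\xi'$ and $y'$ have been chosen. Let $P_j$ be the distribution of the $j$'th coordinate under $P$ given $\xi'_1,\dots,\xi'_{j-1}$, and let $P'_j$ be its distribution under $P'$ given $y'_1,\dots,y'_{j-1}$. As $P_j$ has no atoms, there is $h \in [-1,1]$ with $P_j((h,1]) = P'_j(1)$; take the least such $h$. Draw $\xi'_j$ from $P_j$, and set $y'_j = 1$ if and only if $\xi'_j > h$. This procedure couples $P$ and $P'$.

Let $a$ and $b$ be the total variation distances of $P_j$ and $P'_j$ from uniform. The uniform measure of $(h,1]$ is $(1-h)/2$, so $|h| \le 2(a+b)$. Coordinate $j$ incurs a cost only if $\xi'_j$ lies between $0$ and $h$. This has probability $|P_j((0,1]) - P'_j(1)| \le a+b$, and the cost is then at most $|h|$. By Pinsker's inequality, the conditional expected cost of coordinate $j$ is at most
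\[
  2(a+b)^2 \le 4a^2+4b^2 \le 2D(P_j)+2D(P'_j).
\]
Take expectations and sum over $j$. By the chain rule, the right-hand sides add up to $2D(P)+2D(P')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sampler}}\label{sec:bits}

Fix the mapping $Y$ of Lemma~\ref{lemma:Y}. We identify input strings with vectors in $\F_2^n$, and vectors with their supports. For $v,F \seq [n]$ let
\[
  \sigma_F(v) = |v \setminus F| - |v \cap F|.
\]
Say that a matrix $L \in \F_2^{n \times n}$ \emph{avoids} $F$ if $\sigma_F(Lu) > 8k$ for every $u$ with $k \le |u| \le \eps n$.

\begin{claim}\label{claim:matrix}
There is an invertible matrix $L \in \F_2^{n \times n}$ such that
\[
  \Pr[L \text{ does not avoid } F(\xi)] \le 6\eps^{20}
  \qquad\text{and}\qquad
  \sum_{i=1}^n\sum_{j \in Le_i}\alpha_j = O(kn).
\]
\end{claim}

The claims of this section are proved after we deduce the theorem from them. Fix $L$ as in Claim~\ref{claim:matrix}, and define a random mapping $f \colon \F_2^n \to \Signs^n$ as follows. Choose sets $T_1,\dots,T_n \seq [n]$ by placing each element in each set independently with probability $p = 1/(\eps^2 n)$. Independently of these, choose independent uniform numbers $\tau_j(S) \in (0,1)$ for all $j \in [n]$ and $S \seq [n]$. Set
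\[
  \zeta(x)_j = (-1)^{(Lx)_j}\,\tau_j(x \cap T_j)
  \qquad\text{and}\qquad
  f(x) = Y(\zeta(x)).
\]
Since $L$ is invertible, for uniform $x$ and random $\tau$ the point $\zeta(x)$ is uniform in $Q$, whatever the sets $T_j$ are.

\begin{claim}\label{claim:stretch}
$\E[\avgstretch(f)] = O(k)$.
\end{claim}

To study the distribution of the values of $f$ we discard a few points of $Q$. Let
\[
  q = e^{-1/\eps}, \qquad
  \Lambda(\xi) = \prod_{j=1}^n\Big(1+\frac{2q}{1-|\xi_j|}\Big), \qquad
  \Lambda_0 = e^{\eps^{20}k}.
\]
Call $\xi \in (-1,1)^n$ \emph{good} if $L$ avoids $F(\xi)$ and $\Lambda(\xi) \le \Lambda_0$. From $\ln(1+t) \le \sqrt t$ we get $\E[\ln\Lambda(\xi)] \le 3n\sqrt q$. By Markov's inequality, $\Pr[\Lambda(\xi) > \Lambda_0] \le 3\eps^{-30}\sqrt q \le \eps^{20}$. Thus
\begin{equation}\label{eq:gamma}
  \gamma := \Pr[\xi \text{ is not good}] \le 7\eps^{20}.
\end{equation}

For $z \in \Signs^n$ let $B_z$ be the Hamming ball of radius $4k$ around $z$. Let $V = |B_z|$, and let $V'$ be the number of vectors of weight less than $k$. Then
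\begin{equation}\label{eq:balls}
  V'/V \le (en/k)^k(4k/n)^{4k} = (256e\,\eps^{30})^k \le \eps^{20}.
\end{equation}
We compare the number of images in $B_z$ with the number that $\nu$ prescribes. Put
\[
  X_z = |\{x : \zeta(x) \text{ is good and } f(x) \in B_z\}|, \qquad
  m_z = 2^n\nu(B_z), \qquad
  r_z = m_z - \E[X_z].
\]
We have $\E[X_z] = 2^n\,\Pr[\xi \text{ is good and } Y(\xi) \in B_z]$, and every point lies in exactly $V$ of the balls. Hence
\begin{equation}\label{eq:first-moment}
  r_z \ge 0, \qquad \sum_z m_z = 2^nV, \qquad \sum_z r_z = \gamma\,2^nV.
\end{equation}
The next estimate is a version, for dependent codewords, of the soft covering argument from information theory~\cite{Wyn75,HV93}.

\begin{claim}\label{claim:second-moment}
$\E[X_z^2] \le (V'+\Lambda_0m_z)\,\E[X_z]$ for every $z$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Take independent copies $f_b$ of $f$, one for each $b \in \HC_k$, and let $g(x,b) = f_b(x)$. An edge in one of the last $k$ directions is stretched by at most $n$. Together with Claim~\ref{claim:stretch}, this gives $\E[\avgstretch(g)] = O(k)$.

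Let $\bar X_z$ be the average of $X_z$ over the $2^k$ copies. By Claim~\ref{claim:second-moment} and $\E[X_z] \le m_z$,
\[
  \Var(\bar X_z) = 2^{-k}\Var(X_z) \le 2^{-k}m_z\big(V' + (\Lambda_0-1)m_z + r_z\big)
  \le V'm_z + \eps^{20}m_z^2 + m_zr_z,
\]
where we used $\Lambda_0-1 \le \eps^{20}ke^{\eps^{20}k} \le \eps^{20}2^k$. Consequently,
\[
  \E|m_z-\bar X_z| \le r_z + \sqrt{V'm_z} + \eps^{10}m_z + \sqrt{m_zr_z}.
\]
Sum over the $2^n$ points $z$. The Cauchy--Schwarz inequality and \eqref{eq:gamma}--\eqref{eq:first-moment} give
\begin{equation}\label{eq:tv}
  \frac{1}{2^nV}\sum_z\E|m_z-\bar X_z| \le \gamma + \sqrt{V'/V} + \eps^{10} + \sqrt\gamma = O(\eps^{10}) = O(k/n).
\end{equation}

Let $\tilde\rho$ and $\tilde\nu$ be obtained from $g(U)$ and $\nu$ by replacing a sample $y$ with a uniform point of $B_y$. Then $\tilde\nu(z) = m_z/(2^nV)$ and $\tilde\rho(z) \ge \bar X_z/(2^nV)$. So their total variation distance $\theta = \sum_z\max\{\tilde\nu(z)-\tilde\rho(z),0\}$ has expectation $O(k/n)$, by \eqref{eq:tv}. The replacement moves each point by at most $4k$, and therefore
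\[
  W_1(g(U),\nu) \le 8k + W_1(\tilde\rho,\tilde\nu) \le 8k + n\theta.
\]
We conclude that $\avgstretch(g) + W_1(g(U),\nu)$ has expectation $O(k)$, so some outcome $g$ satisfies the theorem.
\end{proof}

Three claims remain to be proved. The first is a variant of the usual expansion argument for sparse random matrices (cf.~\cite{SS96}), followed by a correction on the diagonal.

\begin{proof}[Proof of Claim~\ref{claim:matrix}]
Let $M$ be a random matrix in which each column is the sum of $100$ vectors $e_j$, all indices $j$ being drawn uniformly and independently. Fix $F$ with $|F| \le \eps^4 n$, and fix $u$ of weight $w$, where $k \le w \le \eps n$. Reveal one at a time the $100w$ draws that make up $Mu$. Call a draw \emph{wasted} if it lies in $F$ or repeats an earlier one. Given the past, this happens with probability at most $101\eps$. Hence at least $40w$ draws are wasted with probability at most $2^{100w}(101\eps)^{40w}$.

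A draw that is not wasted raises $\sigma_F$ of the partial sum by $1$, and a wasted draw lowers it by at most $1$. So $\sigma_F(Mu) \ge 20w$ if fewer than $40w$ draws are wasted. There are at most $(en/w)^w \le (e\eps^{-10})^w$ vectors of weight $w$. It follows that the statement
\begin{equation}\label{eq:expansion}
  \sigma_F(Mu) \ge 20|u| \qquad\text{whenever } k \le |u| \le \eps n
\end{equation}
fails with probability at most $\sum_{w \ge 1}(2^{100}101^{40}e\,\eps^{30})^w \le \eps^{20}$.

Now let $F = F(\xi)$, with $\xi$ independent of $M$. By Item~\ref{item:F} of Lemma~\ref{lemma:Y}, \eqref{eq:expansion} fails with probability at most $\eps^{20}+n^{-2} \le 2\eps^{20}$. Also, the expectation of $\sum_i\sum_{j \in Me_i}\alpha_j$ is at most $100\sum_j\alpha_j$. By Markov's inequality we can fix $M$ so that this sum is at most $300\sum_j\alpha_j$, and \eqref{eq:expansion} fails with probability at most $6\eps^{20}$ over $\xi$.

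For a diagonal matrix $\Delta$, the determinant of $M+\Delta$ is a multilinear polynomial in the diagonal entries, and their product has coefficient $1$. A nonzero multilinear polynomial does not vanish on all of $\F_2^n$, so $L = M+\Delta$ is invertible for some $\Delta$. The vectors $Lu$ and $Mu$ differ in at most $|u|$ coordinates. Thus \eqref{eq:expansion} implies $\sigma_F(Lu) \ge 19|u| > 8k$ in the same range of $u$, which means that $L$ avoids $F$. Finally, $\sum_i\sum_{j \in Le_i}\alpha_j \le 301\sum_j\alpha_j = O(kn)$ by Item~\ref{item:alpha}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:stretch}]
Fix $i$ and the sets $T_j$, and let $x$ and $\tau$ be random. To pass from $\zeta(x)$ to $\zeta(x+e_i)$ we negate the coordinates $j \in Le_i$, and we give a fresh independent absolute value to each coordinate $j$ with $i \in T_j$. Perform these operations one at a time. Every intermediate point is uniform in $Q$, so by the triangle inequality
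\[
  \E_{x,\tau}[\dist(f(x),f(x+e_i))] \le \sum_{j \in Le_i}\alpha_j + \sum_{j \,:\, i \in T_j}\beta_j.
\]
Average over $i$ and the sets $T_j$. By Claim~\ref{claim:matrix} and Item~\ref{item:beta} of Lemma~\ref{lemma:Y},
\[
  \E[\avgstretch(f)] \le \frac1n\sum_i\sum_{j \in Le_i}\alpha_j + p\sum_j\beta_j \le O(k)+48k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:second-moment}]
Fix $x$, and condition on a value of $\zeta(x)$ for which $x$ is counted in $X_z$. It suffices to show that the conditional expected number of $u$ for which $x+u$ is counted is at most $V'+\Lambda_0m_z$. There are three ranges of $|u|$.

\begin{enumerate}
\item The number of $u$ with $|u| < k$ is $V'$.

\item Suppose that $k \le |u| \le \eps n$ and that $\zeta(x+u)$ is good. Let $v = Lu$, $F = F(\zeta(x))$ and $F' = F(\zeta(x+u))$. The points $\zeta(x)$ and $\zeta(x+u)$ have opposite signs on $v$, so their images differ on all of $v \setminus (F \cup F')$. Since $L$ avoids both $F$ and $F'$,
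\[
  \dist(f(x),f(x+u)) \ge |v|-|v \cap F|-|v \cap F'| = \frac{\sigma_F(v)+\sigma_{F'}(v)}{2} > 8k.
\]
Hence $f(x+u) \notin B_z$. This range contributes nothing.

\item Suppose that $|u| > \eps n$, and let $t_j = |\zeta(x)_j|$. The vector $t$ is independent of the sets $T_j$, so the conditioning does not affect these sets. Each $T_j$ misses $u$ with probability $(1-p)^{|u|} \le e^{-p\eps n} = q$. If it does, then $|\zeta(x+u)_j| = t_j$, and otherwise $|\zeta(x+u)_j|$ is a fresh uniform number. The absolute values of the coordinates of $\zeta(x+u)$ are therefore conditionally independent, and the distribution of the $j$'th one is at most $\mathrm{Leb}_{[0,1]}+q\delta_{t_j}$ as a measure.

Since $L$ is invertible, different vectors $u$ place $\zeta(x+u)$ in different orthants. So the \emph{sum} of the conditional distributions of $\zeta(x+u)$, over all $u$ in this range, is at most the product measure $\lambda_1 \times \dots \times \lambda_n$, where
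\[
  \lambda_j = \mathrm{Leb}_{[-1,1]} + q\delta_{t_j} + q\delta_{-t_j}.
\]
Fix $y$. By Item~\ref{item:monotone} of Lemma~\ref{lemma:Y}, every nonempty section of $Y^{-1}(y)$ in direction $j$ is an interval $I$ with endpoint $y_j$. If $I$ contains $t_j$ or $-t_j$, then its length is at least $1-t_j$. In all cases,
\[
  \lambda_j(I) \le \Big(1+\frac{2q}{1-t_j}\Big)\mathrm{Leb}(I).
\]
Using Fubini's theorem to replace the measures $\lambda_j$ by Lebesgue measure one at a time, we obtain
\[
  (\lambda_1 \times \dots \times \lambda_n)(Y^{-1}(y)) \le \Lambda(\zeta(x))\vol(Y^{-1}(y)) \le \Lambda_0\,2^n\nu(y),
\]
because $\zeta(x)$ is good. Summing over $y \in B_z$ shows that this range contributes at most $\Lambda_0m_z$.
\end{enumerate}
The three contributions add up to at most $V'+\Lambda_0m_z$, which proves the claim.
\end{proof}

\section{Concluding remarks and open problems}

\paragraph{The value of the constant.}
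The constant in Theorem~\ref{thm:main} is very large, and we have not tried to optimize it. The best lower bound we know is $2$, which comes from the strings of even weight~\cite{BS}.

\begin{problem}
Does every set of density $1/2$ in $\HC_n$ admit a bijection from $\HC_{n-1}$ with average stretch at most $2+o(1)$?
\end{problem}

\paragraph{The dependence on the density.}
For the worst set of density $2^{-k}$, the optimal average stretch lies between $\Omega(1+k/\log(2n/k))$ and $O(k)$. We have not closed this gap. Codes give no unbounded lower bound when $k = O(\log n)$, which leaves the following question.

\begin{problem}
Suppose that $k$ tends to infinity with $n$, however slowly. Must there be sets of density $2^{-k}$ that require unbounded average stretch?
\end{problem}

\paragraph{Lower bounds for sampling.}
By Theorem~\ref{thm:density}, the average stretch bound of~\cite{Bop97} cannot by itself rule out $\mathit{AC}^0$ bijections onto any set of density $2^{-\mathrm{polylog}(n)}$. Our bijections are not explicit, and we make no claim about their circuit complexity or about the stretch of their inverses.

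\end{document}
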